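\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Isomorphisms of semialgebraic noncommutative domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to free biholomorphism, the bounded noncommutative domains defined by an arbitrary matrix polynomial inequality in free variables and their adjoints. No convexity, pseudoconvexity, symmetry or boundary regularity is assumed. Each such domain has a canonical rational embedding in a product of Grassmannians of finite dimensional Hermitian spaces, and every free biholomorphism is the restriction of a linear map which preserves the Hermitian forms up to scale. It follows that free biholomorphisms are algebraic, and that automorphism groups are linear Lie groups with finitely many components. We conclude with a Poincar\'e--Alexander extension theorem for hereditary symbols, and with a classification of domain algebras having matrix valued symbols.
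\end{abstract}

\maketitle

\section{Introduction}

The noncommutative domains of Popescu \cite{Popescu08} are the solution sets of the operator inequalities $\sum a_\alpha X_\alpha X_\alpha^*\leq 1$, where $a_\alpha\geq 0$. When the sum is finite, Arias and Latr\'emoli\`ere \cite{AL1,AL2,AL3} proved that the associated operator algebra determines the inequality, up to permuting and rescaling the variables. By \cite{Popescu11}, this is also the biholomorphic classification of these domains. Their method rests on the torus action, through Sunada's theory of Reinhardt domains \cite{Sunada}. In this paper we solve the biholomorphic classification problem for bounded domains given by an arbitrary polynomial inequality.

\bigskip We first fix our notation. A \emph{free open set} $U$ is a sequence of open sets $U(n)\subseteq M_n(\C)^d$, $n\geq1$, which is closed under direct sums. We call $U(n)$ its $n$th \emph{level}, and we say that $U$ is \emph{bounded} when each level is. A \emph{free map} $\varphi:U\to U'$ is a sequence of holomorphic maps $U(n)\to U'(n)$ which respects direct sums and similarities. A \emph{free biholomorphism} is a free map with a free inverse. The \emph{similarity envelope} $\widetilde U$ consists of all tuples similar to a point of $U$. The following facts are standard \cite{KVV}.

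\begin{proposition}\label{standard}
Let $\varphi:U\to U'$ be a free map.
\begin{enumerate}
\item It extends uniquely to a free map $\widetilde U\to\widetilde{U'}$.
\item For $X,Z\in U$ it sends $\left[\begin{smallmatrix}X&H\\0&Z\end{smallmatrix}\right]$ to $\left[\begin{smallmatrix}\varphi(X)&H'\\0&\varphi(Z)\end{smallmatrix}\right]$, where $H'$ is linear in $H$.
\item If $0\in U(1)$, then a single tuple of free power series represents $\varphi$ near $0$ at every level.
\end{enumerate}
\end{proposition}

Let $x=(x_1,\ldots,x_d)$ and $y=(y_1,\ldots,y_d)$ be free variables. A \emph{symbol} is a square matrix $p$ of free polynomials in $x,y$ such that $p(0,0)$ is invertible. We write $p(X)$ for $p(X,X^*)$, and we set:
\[
\D_p(n)=\text{the connected component of $0$ in }\{X\in M_n(\C)^d:\det p(X)\neq0\}.
\]
The free open set $\D_p$ is the \emph{semialgebraic noncommutative domain} of symbol $p$. If $p$ is Hermitian and $p(0)>0$, it is the component of the origin in $\{X:p(X)>0\}$, that is, a free basic semialgebraic set in the sense of Helton and McCullough \cite{HM}. The class contains Popescu's polynomial domains, all free spectrahedra, and the components of the origin in the polynomial polyhedra of Agler and McCarthy \cite{AM}. Several inequalities can be imposed at once by taking a direct sum of symbols.

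\bigskip Earlier classification results rely on symmetry or on positivity. Helton, Klep and McCullough \cite{HKM} showed that origin preserving biholomorphisms of bounded circular free domains are linear. Biholomorphisms between free spectrahedra were determined under genericity hypotheses in \cite{AHKM}, and those defined on spectraballs in \cite{HKMV}. Subvarieties of the row ball are treated in \cite{SSS,Shamovich}, and homogeneous subvarieties of operator balls in \cite{SS,SSSS}. A general symbol has no symmetry. Its domain need not be pseudoconvex, and so there is no realization formula or dilation theory to work with.

\bigskip We prove three results. First, we construct from $p$ finitely many finite dimensional spaces $K_1,\ldots,K_r$ with nondegenerate, possibly indefinite, Hermitian forms, together with an explicit rational map $\F_p$ which assigns to $X\in\D_p(n)$ a subspace of each $K_i\otimes\C^n$. This map is an embedding when $\D_p$ is bounded. Our main result, Theorem \ref{main}, says that every free biholomorphism $\varphi:\D_p\to\D_{p'}$ satisfies:
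\[
\F_{p'}\circ\varphi=g\,\F_p,
\]
where $g$ is a constant linear map which matches the spaces $K_i$ with those of $p'$ and preserves their forms up to scale. Two bounded domains are therefore biholomorphic exactly when their images are linearly congruent.

Second, we deduce that biholomorphisms of bounded domains are algebraic, and that automorphism groups have finitely many components. The first statement is a free counterpart of Webster's theorem \cite{Webster}. It needs no hypothesis on the boundary, and it holds even for $d=1$, where the classical statement is false.

Third, for hereditary symbols we show that a local equivalence of boundaries always extends to a global biholomorphism. We then classify a family of domain algebras with matrix valued symbols, and we remove the positivity of the coefficients from the biholomorphic classification of \cite{AL2,AL3}.

\section{The model of a semialgebraic noncommutative domain}

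This section constructs the map $\F_p$. We begin by factoring $\det p$.

\begin{definition}
A \emph{pencil} on a finite dimensional space $V$ is an expression:
\[
L=1-A(x)-B(y),\qquad A(x)=\sum_j A_jx_j,\quad B(y)=\sum_j B_jy_j,
\]
with $A_j,B_j\in\End(V)$. It is \emph{irreducible} if its coefficients are not all zero and generate $\End(V)$. It is \emph{mixed} if $A\neq0$ and $B\neq0$. We put $\Delta_L(X,Y)=\det L(X,Y)$ and $\Delta_L(X)=\Delta_L(X,X^*)$. For a word $w$ in $x,y$, we write $\rho_L(w)$ for the same word in $A,B$.
\end{definition}

By Higman's linearization, $\det p(X,Y)$ is, at each level, a nonzero constant times the determinant of a single pencil. Put this pencil in block triangular form by Burnside's theorem, and discard the diagonal blocks equal to $1$. Then $\det p$ becomes a constant times a product of determinants of irreducible pencils. We call these pencils the \emph{blocks} of $p$.

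For a word $w=\ell_1\cdots\ell_m$, let $C_w(t)$ be the $2d$-tuple of $m\times m$ matrices which assigns to the letter $\ell$ the matrix $t\sum_{i:\ell_i=\ell}E_{i,i+1}$, with indices read modulo $m$. Then:
\begin{equation}\label{cyclic}
\Delta_L(C_w(t))=\det\left(1-t^m\rho_L(w)\right).
\end{equation}
An irreducible representation is determined by its character. Hence two irreducible pencils which are not similar have different determinants at all large levels. We shall also need the following result from \cite{HKV}.

\begin{theorem}[Helton, Klep, Vol\v ci\v c]\label{HKV}
If $L$ is an irreducible pencil, then $\Delta_L$ is an irreducible polynomial on $M_n(\C)^{2d}$ for all sufficiently large $n$.
\end{theorem}

The \emph{adjoint} of $L$ is $L^\dagger=1-\sum B_j^*x_j-\sum A_j^*y_j$, so that $\Delta_{L^\dagger}(X)=\overline{\Delta_L(X)}$. Fix $n_0$ such that, at all levels $n\geq n_0$, the determinants of the blocks of $p$ and of their adjoints are irreducible, and two of them are equal only if the pencils are similar.

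\begin{definition}
A block $L$ of $p$ is \emph{essential} if, for some $n\geq n_0$, the function $\Delta_L$ vanishes on a real hypersurface contained in $\partial\D_p(n)$. A point $X\in\partial\D_p$ is \emph{regular} for an essential block $L$ if $\Delta_L(X)=0$, the differential of $\Delta_L$ at $X$ is not zero, and all blocks not similar to $L$ are invertible at $X$.
\end{definition}

The proof of Theorem \ref{main} proceeds as follows.
\begin{enumerate}
\item Each essential block has a regular point in $\widetilde{\D_p}$. Every free map on $\D_p$ extends holomorphically past such a point.
\item Each essential block defines a map into a Grassmannian, and together these maps embed $\D_p$.
\item Each of these maps is determined by an irreducible representation of an algebra of words.
\item A matrix coefficient of that representation can be read off the boundary near the points $X\oplus0$, with $X$ regular. It is therefore a biholomorphic invariant.
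\end{enumerate}

The first two parts of the next lemma follow the treatment of free loci in \cite{HKV,HKMV2}.

\begin{lemma}\label{boundary}
Let $L$ be a block such that $\Delta_L$ vanishes on a real hypersurface $\Sigma\subseteq\partial\D_p(n)$, where $n\geq n_0$.
\begin{enumerate}
\item There is a nondegenerate Hermitian form $[\cdot,\cdot]$ on $V$ for which $B_j$ is the adjoint $A_j^\sharp$ of $A_j$. In particular $L$ is mixed, and $\Delta_L(X)$ is real.
\item The points regular for $L$ are dense in $\Sigma$. Near any point $X$ regular for $L$, the boundary of $\D_p$ is the smooth hypersurface $\{\Delta_L=0\}$, and $X\oplus0_m$ is again regular for every $m$.
\item Some point regular for $L$ lies in $\widetilde{\D_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{(X,X^*):X\in\Sigma\}$ is totally real, of real dimension $2dn^2-1$. Each of its open pieces is thus Zariski dense in the irreducible hypersurface $\{\Delta_L=0\}$. So:
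\begin{equation}\label{divide}
\text{a polynomial in $X,X^*$ which vanishes on an open piece of $\Sigma$ is divisible by $\Delta_L$.}
\end{equation}
Applied to $\Delta_{L^\dagger}$, this shows that $L^\dagger$ is similar to $L$. Hence there is an invertible $Q$ with $QA_j=B_j^*Q$ and $QB_j=A_j^*Q$. The matrix $Q^*$ satisfies the same equations, so by Schur's lemma we may rescale $Q$ to be Hermitian. This gives (1).

The determinants of the blocks not similar to $L$, and the nonzero partial derivatives of $\Delta_L$, are not divisible by $\Delta_L$. So regular points are dense in $\Sigma$. Near a regular point, the zero set of $\det p$ is a smooth real hypersurface, and at least one of its two sides lies in $\D_p$. The hypersurface is therefore the boundary. The last claim of (2) follows from $\Delta_L(X\oplus0)=\Delta_L(X)$.

By (2), we may take $n$ as large as we wish when proving (3), and we may assume that $\Sigma$ consists of regular points. If the similarity orbit of a point of $\Sigma$ is transverse to $\Sigma$, then it enters $\D_p$, and we are done. Suppose that this never happens. For $T\in M_n(\C)$, let $D_T$ be the derivative in the direction $([T,X],0)$. Using both $T$ and $iT$, we see that $D_T\Delta_L$ vanishes on $\Sigma$. Its degree is at most that of $\Delta_L$ and its constant term is zero, so $D_T\Delta_L=0$ by (\ref{divide}). Thus $\Delta_L(sXs^{-1},Y)=\Delta_L(X,Y)$ for all invertible $s$. If each of the tuples $X$ and $Y$ is jointly nilpotent, we obtain $\Delta_L(X,Y)=\Delta_L(0,Y)=1$.

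On the other hand, the operators $\rho_L(w)$, where $w$ contains letters of both kinds, span a nonzero ideal of $\End(V)$. One of them has nonzero trace. For this word $w$, both halves of $C_w(t)$ are jointly nilpotent, and (\ref{cyclic}) gives a contradiction as soon as $n\geq|w|$.
\end{proof}

By (2), the notion of an essential block does not depend on the choice of $n_0$.

\bigskip Let $L$ be an essential block, with its form $[\cdot,\cdot]$. We write $E_n=E\otimes\C^n$ for any space $E$, and we extend forms to $E_n$ using the standard inner product of $\C^n$. Set:
\[
N=\bigcap_j\ker A_j,\qquad R=\sum_j\ran A_j,\qquad K_+=\frac{N^\perp}{N\cap N^\perp},\qquad K_-=\frac{R}{R\cap R^\perp}.
\]
Note that $N^\perp=\sum\ran B_j$ and $R^\perp=\bigcap\ker B_j$. The form $[\cdot,\cdot]$ induces nondegenerate forms on $K_+$ and $K_-$. We give $K=K_+\oplus K_-$ the form $\langle\cdot,\cdot\rangle$ which is the first of these minus the second.

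\begin{definition}
For $X\in M_n(\C)^d$, let $S(X)=\{v\in V_n:(1-A(X))v\in N^\perp_n\}$. Let $j_X:S(X)\to K_n$ send $v$ to the class of $\big((1-A(X))v,\,A(X)v\big)$. We define:
\[
\F_L(X)=j_X(S(X))\subseteq K_n.
\]
The \emph{model} of $p$ is $\F_p=(\F_{L_1},\ldots,\F_{L_r})$, where $L_1,\ldots,L_r$ represent the similarity classes of essential blocks.
\end{definition}

When $1-A(X)$ is invertible, $\F_L(X)$ is the graph of $F_L(X)$, where $F_L$ is the free rational function, with coefficients mapping $K_+$ to $K_-$, induced by:
\[
A(x)(1-A(x))^{-1}.
\]
For positive definite forms, this transform is familiar from \cite{AHKM,HKMV}.

\begin{example}
For $L=\left[\begin{smallmatrix}1&-x\\-y&1\end{smallmatrix}\right]$ the domain is the free disk, and $F_L=x$. For $L=1-x-y$ the domain is a half plane, and $F_L=x(1-x)^{-1}$ is its Cayley transform. We will see in Lemma \ref{hereditary} that for Popescu's domains $F_L$ is, in suitable bases, the row $(\sqrt{a_\alpha}\,x_\alpha)_{a_\alpha\neq0}$.
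\end{example}

\begin{lemma}\label{model}
For $X\in\widetilde{\D_p}(n)$, the space $\F_L(X)$ has dimension $n\dim K_+$, and it depends holomorphically and semialgebraically on $X$. The map $\F_L$ respects direct sums, and $\F_L(sXs^{-1})=(1\otimes s)\F_L(X)$. Moreover, $\langle\cdot,\cdot\rangle$ is nondegenerate on $\F_L(X)$ if and only if $\Delta_L(X)\neq0$.
\end{lemma}

\begin{proof}
The statements on sums and similarities follow from the definition. For every $X$ we have:
\begin{align*}
\langle j_Xv,j_Xv'\rangle&=[L(X)v,v']&&(v,v'\in S(X)),\\
[L(X)v,\nu]&=[(1-A(X))v,\nu]&&(v\in V_n,\ \nu\in N_n).
\end{align*}
Suppose that $L(X)$ is invertible. Then $S(X)$ is the orthogonal complement of $N_n$ for the nondegenerate form $[L(X)\cdot,\cdot]$, and the radical of this form on $S(X)$ is $S(X)\cap N_n=(N\cap N^\perp)_n$. This radical is killed by $j_X$, and it contains $\ker j_X$ because $j_X$ preserves the forms. So $\F_L(X)$ is nondegenerate, and:
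\begin{equation}\label{rank}
\dim S(X)=n\dim N^\perp,\qquad\ker j_X=(N\cap N^\perp)_n.
\end{equation}
The conditions (\ref{rank}) are invariant under similarity, so they hold on $\widetilde{\D_p}$. There, $\F_L$ is obtained from kernels and images of polynomial families of linear maps of constant rank. This proves the first statement.

Finally, let $X\in\widetilde{\D_p}$ and $L(X)v=0$ with $v\neq0$. Then $v\in S(X)$, and $j_Xv$ is orthogonal to $\F_L(X)$. Suppose that $j_Xv=0$. Then $v\in N_n$, so $v$ is orthogonal to $N_n^\perp$ and to $(1-A(X))V_n$. These two spaces span $V_n$, by the first equality in (\ref{rank}). Hence $v=0$, which is a contradiction. So $\F_L(X)$ is degenerate.
\end{proof}

The origin plays no special role in this construction.

\begin{lemma}\label{translate}
Let $b\in\D_p(1)$. The symbol $p(b+x,\bar b+y)$ has domain $\D_p-b$, and its model is $X\mapsto\F_p(b+X)$, up to isometries of the spaces $K$.
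\end{lemma}

\begin{proof}
The first claim holds because $bI_n\in\D_p(n)$. Each block $L$ is replaced by the pencil with coefficients $\hat A_j=L(b)^{-1}A_j$ and $\hat B_j=L(b)^{-1}B_j$. This pencil is irreducible, since $L(b)^{-1}=1+\hat A(b)+\hat B(\bar b)$. Essential blocks correspond to essential blocks, with the new form $[L(b)\cdot,\cdot]$. Define:
\[
\gamma(v_1,v_2)=(v-a,a),\qquad\text{where }v=v_1+v_2\text{ and }a=A(b)v+L(b)v_2.
\]
Give $V\oplus V$ the difference of the forms on its two summands. A direct expansion shows that $\gamma$ is an isometry from the new form to the old one. It fixes $N\oplus0$ and maps $V\oplus L(b)^{-1}R$ onto $V\oplus R$. Since $K$ is the quotient of $(N\oplus0)^\perp\cap(V\oplus R)$ by its radical, $\gamma$ induces an isometry of the spaces $K$. It also sends $((1-\hat A(X))v,\hat A(X)v)$ to $((1-A(b+X))v,A(b+X)v)$, which proves the lemma.
\end{proof}

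The next proof refines the argument by which proper free maps are shown to be injective in \cite{HKM}.

\begin{theorem}\label{embedding}
If $\D_p$ is bounded, then $\F_p$ maps each level $\D_p(n)$ biholomorphically onto a locally closed submanifold of a product of Grassmannians.
\end{theorem}

\begin{proof}
Let $m\geq\max(2n,n_0)$, and let $\D^\sharp$ be the component of $0$ in the subset of $M_m(\C)^d$ on which all essential blocks are invertible. The semialgebraic set $\D^\sharp\cap\partial\D_p(m)$ contains no real hypersurface. It therefore has real codimension at least two, and does not disconnect $\D^\sharp$. So $\D_p(m)$ is dense in $\D^\sharp$, and $\D^\sharp$ is bounded. In particular there is an essential block.

Fix $Z\in\D_p(n)$. If $X\in\D_p(n)$ and $\F_p(X)$ is close to $\F_p(Z)$, then $\F_p(X)$ is the graph of a tuple $D(X)$ of operators from the spaces $\F_{L_i}(Z)$ to their orthogonal complements. Consider:
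\[
X_t=\begin{bmatrix}1&t\\0&1\end{bmatrix}\begin{bmatrix}X&0\\0&Z\end{bmatrix}\begin{bmatrix}1&-t\\0&1\end{bmatrix}=\begin{bmatrix}X&t(Z-X)\\0&Z\end{bmatrix}\in\widetilde{\D_p}.
\]
Then $\F_p(X_t)$ is the graph of $\left[\begin{smallmatrix}D(X)&-tD(X)\\0&0\end{smallmatrix}\right]$ over $\F_p(Z\oplus Z)$. So there is $c>0$, depending only on $Z$, such that all components of $\F_p(X_t)$ are nondegenerate when $t\geq0$ and $(1+t)\|D(X)\|\leq c$. By Lemma \ref{model}, the path $X_t\oplus0_{m-2n}$ stays in the bounded set $\D^\sharp$ for these values of $t$. Hence there is a constant $C$ such that:
\[
\|X-Z\|\leq C\|D(X)\|\qquad\text{whenever }\|D(X)\|\leq c/2.
\]
So $\F_p$ is an injective immersion with a continuous inverse.
\end{proof}

\section{Classification of semialgebraic noncommutative domains}

We now prove that the model is a biholomorphic invariant. The first step is algebraic, and is close in spirit to Calabi's rigidity theorem \cite{Calabi}.

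Let $\B$ be the algebra spanned by the words which begin with a letter $y_j$ and end with a letter $x_k$. Such a word can be written uniquely as $w=v_1u_1\cdots v_ku_k$, where the $v_i$ are nonempty words in $y$ and the $u_i$ are nonempty words in $x$.

Let $K_+\neq0$ and $K_-$ be finite dimensional spaces with nondegenerate Hermitian forms. Let $F=\sum_uF_uu$ be a free power series in $x$ without constant term, with coefficients $F_u:K_+\to K_-$. Let $G=\sum_vG_vv$ be the series in $y$ with $G(X^*)=F(X)^\sharp$, so that the $G_v$ are the adjoints of the $F_u$. We define a representation of $\B$ on $K_+$ by:
\[
\pi_F(v_1u_1\cdots v_ku_k)=G_{v_1}F_{u_1}\cdots G_{v_k}F_{u_k}.
\]

\begin{definition}
The series $F$ is \emph{simple} if $\pi_F(\B)=\End(K_+)$ and the ranges of the $F_u$ span $K_-$. A \emph{similitude} between Hermitian spaces is a linear bijection which multiplies the form by a nonzero real constant.
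\end{definition}

Simplicity depends only on the linear span of the coefficients. It is therefore preserved when $F$ is composed with an invertible tuple of free power series fixing $0$. As before, $K_+\oplus K_-$ carries the difference of the two forms.

\begin{lemma}\label{simple}
\leavevmode
\begin{enumerate}
\item If $L$ is an essential block, then $F_L$ is simple.
\item If $F$ and $F'$ are simple and $\pi_F$ is equivalent to $\pi_{F'}$, then $F'=g_-Fg_+^{-1}$ for some similitude $g_+\oplus g_-$.
\item If $F$ is simple and $F=g_-Fg_+^{-1}$ for a similitude $g_+\oplus g_-$, then $g_+\oplus g_-$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $N^\perp\subseteq N$, then $N^\perp$ is a nonzero invariant subspace of $(A,B)$. This forces $N=V$, which is impossible. So $K_+\neq0$. The operator $\pi_{F_L}(w)$ is induced by $\rho_L(w)$. Now $\rho_L(\B)=\sum_{j,k}B_j\End(V)A_k$ consists of all operators which vanish on $N$ and have range in $N^\perp$, and these induce all endomorphisms of $K_+$. Next, let $R_0=\sum_u\rho_L(u)N^\perp$, where $u$ runs over the nonempty words in $x$. The space $N^\perp+R_0$ is invariant, so it equals $V$. Applying the $A_j$, we get $R=R_0$.

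(2) Choose an invertible $g_+$ with $g_+\pi_F=\pi_{F'}g_+$. By simplicity, the $G_v$ have no common kernel, and neither do the $G'_v$. For any finite family of vectors $k_u\in K_+$ we have:
\[
G'_v\sum_uF'_ug_+k_u=g_+G_v\sum_uF_uk_u.
\]
So $g_-:\sum F_uk_u\mapsto\sum F'_ug_+k_u$ is a well defined bijection, with $F'=g_-Fg_+^{-1}$ and $G'=g_+Gg_-^{-1}$. Comparing the second identity with the adjoint of the first gives $g_+^\sharp g_+G=Gg_-^\sharp g_-$, and hence also $Fg_+^\sharp g_+=g_-^\sharp g_-F$. So $g_+^\sharp g_+$ commutes with $\pi_F$, and is a real scalar $\lambda$. Since the ranges of the $F_u$ span $K_-$, we also have $g_-^\sharp g_-=\lambda$.

(3) Taking adjoints gives $G=g_+Gg_-^{-1}$. So $g_+$ commutes with $\pi_F$ and is a scalar, and then $g_-$ is the same scalar.
\end{proof}

The following local statement is the heart of the paper.

\begin{proposition}\label{local}
Let $p,p'$ be symbols. Let $\varphi:U\to U'$ be a free biholomorphism between free open sets, with $\varphi(U\cap\D_p)=U'\cap\D_{p'}$. Assume that $U$ contains a point $a\in\D_p(1)$ and a point regular for an essential block $L$ of $p$. Then there are an essential block $L'$ of $p'$ and a similitude $g$ such that, for every $n$:
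\[
\F_{L'}(\varphi(X))=(g\otimes1)\F_L(X)\qquad\text{for all $X$ near $aI_n$.}
\]
\end{proposition}

\begin{proof}
By Lemma \ref{translate}, we may assume that $a=0$ and $\varphi(0)=0$.

\medskip\emph{Step 1: matching the boundaries.} Let $X_0\in U(n)$ be regular for $L$. After adding a zero summand, we may assume that $n$ exceeds the thresholds $n_0$ of both symbols. The map $\varphi$ sends the boundary of $\D_p$ near $X_0$ onto a real hypersurface in $\partial\D_{p'}$. The determinant of some block $L'$ of $p'$ vanishes on an open piece of it, so $L'$ is essential. By Lemma \ref{boundary}, we may move $X_0$ within the boundary so that $\varphi(X_0)$ is regular for $L'$. We may also arrange that $1-A(X_0)$ is invertible, since a nonzero holomorphic polynomial cannot vanish on a real hypersurface. Put $Y_0=X_0^*$ and:
\[
\Phi(X,Y)=\big(\varphi(X),\varphi(Y^*)^*\big).
\]

For every $m$, the points $X_0\oplus0_m$ and $\varphi(X_0)\oplus0_m$ are regular. So $\Delta_L$ and $\Delta_{L'}\circ\varphi$ are real analytic defining functions of the same hypersurface near $X_0\oplus0_m$. Their quotient is real analytic and has no zeros. Complexifying, we get:
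\begin{equation}\label{unit}
\Delta_{L'}\circ\Phi=\theta_m\,\Delta_L\qquad\text{near }(X_0\oplus0_m,Y_0\oplus0_m),
\end{equation}
where $\theta_m$ is holomorphic. Restricting (\ref{unit}) to the points $(X\oplus0,Y\oplus0)$ shows that the value of $\theta_m$ at the base point is a constant $\kappa\neq0$ which does not depend on $m$.

\medskip\emph{Step 2: reading a word.} The differential of $\Delta_L$ at $(X_0,Y_0)$ is not zero, so the adjugate of $L(X_0,Y_0)$ has rank one. We write it as $\mathbf{v}\mathbf{w}$, with a column $\mathbf{v}$ and a row $\mathbf{w}$. We define $\mathbf{v}',\mathbf{w}'$ in the same way from $L'(\Phi(X_0,Y_0))$.

Fix a $d$-tuple $h$ of columns and a $d$-tuple $k$ of rows, all of length $n$. Let $w=\ell_1\cdots\ell_m$ be a word in $\B$. Let $(\xi,\eta)$ be the $2d$-tuple of matrices of size $m+1$ which assigns to the letter $\ell$ the matrix $t\sum_{i:\ell_i=\ell}E_{i,i+1}$. The $(1,m+1)$ entry of any power series at $(\xi,\eta)$ is $t^m$ times the coefficient of $w$ in that series. Set:
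\[
X=\begin{bmatrix}X_0&t\,he_1^T\\0&\xi\end{bmatrix},\qquad Y=\begin{bmatrix}Y_0&0\\t\,e_{m+1}k&\eta\end{bmatrix}.
\]
The matrix $L(\xi,\eta)$ is unipotent, and the coefficient of $w$ in $L^{-1}$ is $\rho_L(w)$. Taking a Schur complement, we find:
\begin{equation}\label{first}
\begin{split}
\Delta_L(X,Y)&=\det\big(L(X_0,Y_0)-t^{m+2}A(h)\rho_L(w)B(k)\big)\\
&=-t^{m+2}\,\mathbf{w}A(h)\,\rho_L(w)\,B(k)\mathbf{v}+O(t^{m+3}).
\end{split}
\end{equation}

Since $\ell_1$ is one of the $y_j$, the first row and the first column of $\xi$ are zero. So $X$ is the direct sum of $\left[\begin{smallmatrix}X_0&th\\0&0\end{smallmatrix}\right]$ and the remaining corner of $\xi$. Since $\ell_m$ is one of the $x_j$, the last row and the last column of $\eta$ are zero, and $Y$ splits in the same way after a permutation. Proposition \ref{standard} now gives:
\[
\Phi(X,Y)=\left(\begin{bmatrix}\varphi(X_0)&t\,h'e_1^T\\0&\varphi(\xi)\end{bmatrix},\begin{bmatrix}\varphi(X_0)^*&0\\t\,e_{m+1}k'&\varphi(\eta^*)^*\end{bmatrix}\right),
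\]
where $h'$ and $k'$ depend neither on $t$ nor on $w$. Let $\tau(w)$ be the coefficient of $w$ in the series $(L'\circ\Phi)^{-1}$. The same Schur complement yields:
\begin{equation}\label{second}
\Delta_{L'}(\Phi(X,Y))=-t^{m+2}\,\mathbf{w}'A'(h')\,\tau(w)\,B'(k')\mathbf{v}'+O(t^{m+3}).
\end{equation}

Write $L'\circ\Phi=1-\alpha(x)-\beta(y)$, and expand its inverse as a geometric series, grouping consecutive factors of the same kind. For $w=v_1u_1\cdots v_qu_q$, we see that $\tau(w)$ is the ordered product of the coefficients of the $v_i$ in $\beta(1-\beta)^{-1}$ and of the $u_i$ in $\alpha(1-\alpha)^{-1}$. So $\tau(w)$ induces $\pi_{F'}(w)$ on $K'_+$, where $F'=F_{L'}\circ\varphi$.

The vector $B(k)\mathbf{v}$ lies in $N^\perp$, and the functional $\mathbf{w}A(h)$ vanishes on $N$. They define a vector $e\in K_+$ and a functional $c$ on $K_+$. We define $e'$ and $c'$ likewise. Comparing (\ref{unit}), (\ref{first}) and (\ref{second}), we obtain:
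\begin{equation}\label{coefficient}
c'\big(\pi_{F'}(w)e'\big)=\kappa\;c\big(\pi_{F_L}(w)e\big)\qquad\text{for all }w\in\B.
\end{equation}

\medskip\emph{Step 3: the coefficient is not zero.} The differentials of $\Delta_L$ at $(X_0,Y_0)$ with respect to $X$ and to $Y$ are $H\mapsto-\mathbf{w}A(H)\mathbf{v}$ and $H\mapsto-\mathbf{w}B(H)\mathbf{v}$. Since $\Delta_L(X)$ is real and $X_0$ is regular, neither of them is zero.

Suppose that $e=0$ for every $k$. Then the vector:
\[
\nu=B(Y_0)\mathbf{v}=(1-A(X_0))\mathbf{v}
\]
lies in $N_n$, so $(1-A(X_0))\nu=\nu$. As $1-A(X_0)$ is invertible, we get $\mathbf{v}=\nu\in N_n$, and the first differential vanishes. This is a contradiction.

Suppose that $c=0$ for every $h$. Then the row $\mu=\mathbf{w}A(X_0)=\mathbf{w}(1-B(Y_0))$ satisfies $\mu B(H)=0$ for all $H$. As $1-B(Y_0)=(1-A(X_0))^\sharp$ is invertible, we get $\mathbf{w}=\mu$, and the second differential vanishes. This is again a contradiction. So we can choose $h$ and $k$ with $c\neq0$ and $e\neq0$.

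\medskip\emph{Step 4: conclusion.} Both $F_L$ and $F'$ are simple. If $b\in\ker\pi_{F'}$, then (\ref{coefficient}) gives $c(\pi_{F_L}(\B\,b\,\B)e)=0$, and so $\pi_{F_L}(b)=0$. Both kernels are maximal ideals, so they are equal, and the two representations are equivalent. By Lemma \ref{simple}, we have $F_{L'}\circ\varphi=g_-F_Lg_+^{-1}$ for a similitude $g=g_+\oplus g_-$. Passing to graphs proves the proposition.
\end{proof}

\begin{definition}
Let $K_1,\ldots,K_r$ and $K'_1,\ldots,K'_{r'}$ be the Hermitian spaces of the models of $p$ and $p'$. A \emph{congruence} $g$ consists of a bijection $\sigma$ between the two index sets and of similitudes $g_i:K_i\to K'_{\sigma(i)}$. It acts on tuples of subspaces at every level through the maps $g_i\otimes1$.
\end{definition}

We can now prove our main result.

\begin{theorem}\label{main}
Let $p$ and $p'$ be symbols.
\begin{enumerate}
\item For every free biholomorphism $\varphi:\D_p\to\D_{p'}$ there is a congruence $g$ with:
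\[
\F_{p'}\circ\varphi=g\,\F_p.
\]
It is unique up to multiplying each $g_i$ by a scalar.
\item If both domains are bounded, then every congruence which maps $\F_p(\D_p)$ onto $\F_{p'}(\D_{p'})$ arises in this way from a unique free biholomorphism.
\end{enumerate}
In particular, two bounded semialgebraic noncommutative domains are freely biholomorphic if and only if their images under their models are congruent.
\end{theorem}

\begin{proof}
(1) The map $\varphi$ extends to a free biholomorphism $\widetilde{\D_p}\to\widetilde{\D_{p'}}$. By Lemma \ref{boundary}, for each $i$ the set $\widetilde{\D_p}$ contains a point $X^i$ regular for $L_i$. Proposition \ref{local} gives an index $\sigma(i)$ and a similitude $g_i$ with $\F_{L'_{\sigma(i)}}\circ\varphi=g_i\F_{L_i}$ near $0$. This identity holds on $\D_p$ by connectedness, and then on $\widetilde{\D_p}$ by equivariance.

By Lemma \ref{model}, the space $\F_{L_j}(X^i)$ is degenerate if and only if $j=i$. So no similitude takes $\F_{L_i}$ to $\F_{L_j}$ when $i\neq j$, and the same is true for $p'$. Hence $\sigma$ is injective and uniquely determined. Applying this to $\varphi^{-1}$ gives $r=r'$, so $\sigma$ is a bijection. A similitude which fixes every $\F_L(X)$ preserves $K_+=\F_L(0)$ and its orthogonal complement $K_-$. It is thus a scalar, by Lemma \ref{simple}.

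(2) By Theorem \ref{embedding}, the map $\varphi=\F_{p'}^{-1}\circ g\circ\F_p$ is biholomorphic at each level. By Lemma \ref{model}, it respects direct sums, and $\varphi(sXs^{-1})=s\varphi(X)s^{-1}$ when $s$ is close to the identity. Now let $X,Z\in\D_p$ with $sX=Zs$. The matrix $\left[\begin{smallmatrix}1&ts\\0&1\end{smallmatrix}\right]$ commutes with $Z\oplus X$. For small $t$ it therefore commutes with $\varphi(Z)\oplus\varphi(X)$, which means that $s\varphi(X)=\varphi(Z)s$. So $\varphi$ is a free map, and so is its inverse.
\end{proof}

\begin{corollary}\label{algebraic}
Let $\varphi:\D_p\to\D_{p'}$ be a free biholomorphism between bounded domains. There are $d$-tuples $Q$ and $Q'$ of free rational functions, with invertible derivatives at $0$ and $\varphi(0)$ respectively, such that $Q'\circ\varphi=Q$ near $0$. In particular, $\varphi$ is algebraic.
\end{corollary}

\begin{proof}
After a translation, $\varphi(0)=0$. Then each $g_i$ splits, and $F_{L'_{\sigma(i)}}\circ\varphi=g_{i,-}F_{L_i}g_{i,+}^{-1}$. By Theorem \ref{embedding}, we can choose $d$ entries of the matrices $F_{L'_j}$ whose linear parts are independent. Let $Q'$ consist of these entries. Then $Q=Q'\circ\varphi$ consists of linear combinations of entries of the $F_{L_i}$.
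\end{proof}

\begin{example}
The map $\varphi$ need not be rational. Let $d=1$ and $q(x)=x+x^2/5$. The branch of $q^{-1}$ which fixes $0$ is holomorphic near the closed unit disk. It is an irrational free biholomorphism from the free disk onto the bounded domain of symbol $1-q(x)q(y)$.
\end{example}

\begin{corollary}\label{group}
If $\D_p$ is bounded, then its group $\Aut(\D_p)$ of free automorphisms is isomorphic to a semialgebraic group of matrices. In particular, it is a Lie group with finitely many connected components.
\end{corollary}

\begin{proof}
Let $\Gamma_n$ be the group of congruences which map $\F_p(\D_p(m))$ onto itself for all $m\leq n$. By the Tarski--Seidenberg theorem, it is a semialgebraic subgroup of $GL(\bigoplus K_i)$. It is thus closed and has finitely many components. The sequence $(\Gamma_n)$ decreases. Its dimension is eventually constant, and then so is its number of components, so the sequence stabilizes at a group $\Gamma$. By Theorem \ref{main}, $\Aut(\D_p)$ is the quotient of $\Gamma$ by the congruences which are scalar on each $K_i$. This quotient is the image of $\Gamma$ under its action by conjugation on $\bigoplus\End(K_i)$.
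\end{proof}

\section{The Poincar\'e--Alexander theorem}

Poincar\'e and Alexander \cite{Alexander} proved that a local biholomorphism between pieces of the unit sphere of $\C^d$, $d\geq2$, extends to an automorphism of the ball. We prove a free version for a large class of domains, whose models can be read directly from their symbols. All symbols in this section have the same number $d\geq 1$ of variables.

\begin{definition}
Give $\C^k$ and $\C^l$ the Hermitian forms defined by diagonal matrices $J_+$ and $J_-$ with entries $\pm1$. Let $P$ be an $l\times k$ matrix of free polynomials in $x$, with $P(0)=0$, which is simple. We call:
\[
p(X)=J_--P(X)J_+P(X)^*
\]
a \emph{simple hereditary symbol}. Two such symbols $p$ and $p'$ are \emph{equivalent} if there are a similitude $g=[g_{ij}]$ from $\C^k\oplus\C^l$ to $\C^{k'}\oplus\C^{l'}$, with $g_{11}$ invertible, and a tuple $\varphi$ of formal free power series with constant term in $\D_{p'}(1)$, such that:
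\begin{equation}\label{lft}
P'\circ\varphi=(g_{21}+g_{22}P)(g_{11}+g_{12}P)^{-1}.
\end{equation}
\end{definition}

A row with linearly independent entries is simple. So the definition covers every symbol $1-\sum\pm p_j(X)p_j(X)^*$ in which the polynomials $p_j$ are linearly independent and vanish at $0$.

\begin{lemma}\label{hereditary}
Let $p$ be a simple hereditary symbol with bounded domain. Then $p$ has exactly one mixed block, this block is essential, and $\F_p(X)$ is the graph of $P(X)$, up to a similitude.
\end{lemma}

\begin{proof}
Let $G$ be the adjoint series of $P$. Up to sign, $\det p(X,Y)$ equals $\det(1-G(Y)P(X))$. Evaluate this at $C_w(t)$, where $w=v_1u_1\cdots v_qu_q\in\B$. The only cycle in the graph of the block matrix $G(Y)P(X)$ passes through the starting positions of the $v_i$. So the determinant is $\det(1-t^{|w|}\pi_P(w))$. By (\ref{cyclic}), we get $\tr\pi_P=\sum_L\tr\rho_L$ on $\B$, where the sum is over all blocks, with multiplicity.

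Characters of inequivalent nonzero irreducible representations are linearly independent. Hence the restriction of $\bigoplus\rho_L$ to $\B$ has exactly one nonzero composition factor, namely $\pi_P$. As in the proof of Lemma \ref{boundary}, a mixed block has nonzero trace on some word containing both kinds of letters, and a cyclic rotation of that word lies in $\B$. So there is exactly one mixed block $L$. It is essential, because a bounded domain has an essential block. Since $\pi_{F_L}$ is a subquotient of $\rho_L$, it is equivalent to $\pi_P$, and Lemma \ref{simple} applies.
\end{proof}

In particular, every boundary point at which $\det p$ has a nonzero differential is regular.

\begin{theorem}\label{poincare}
Let $p$ and $p'$ be simple hereditary symbols with bounded domains. The following are equivalent.
\begin{enumerate}
\item The domains $\D_p$ and $\D_{p'}$ are freely biholomorphic.
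\item The symbols $p$ and $p'$ are equivalent.
\item There is a free biholomorphism $\varphi:U\to U'$ between free open sets, with $\varphi(U\cap\D_p)=U'\cap\D_{p'}$, such that $U$ contains a point $a\in\D_p(1)$ and a regular point of $\partial\D_p$.
\end{enumerate}
Moreover, the map $\varphi$ of (\ref{lft}) is the Taylor series of a free biholomorphism $\D_p\to\D_{p'}$, and the map $\varphi$ of (3) agrees with such a biholomorphism near every $aI_n$.
\end{theorem}

\begin{proof}
Theorem \ref{main} and Lemma \ref{hereditary} show that (1) implies (2). Taking $U=\widetilde{\D_p}$ shows that (1) implies (3).

Assume (2). By Theorem \ref{embedding}, the derivative of $P'$ is injective at $\varphi(0)I_n$. The inverse function theorem, applied to (\ref{lft}), shows that $\varphi$ converges near $0$ at each level. So $g\F_p(\D_p(n))$ has an open piece contained in $\F_{p'}(\D_{p'}(n))$, for every $n$. If we assume (3) instead, Proposition \ref{local} provides a similitude $g$ with the same property.

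The set $\D_p(n)$ is bounded, and the graph of $P(X)$ is degenerate on its boundary. So $\F_p(\D_p(n))$ is closed in the manifold of nondegenerate subspaces, and the same holds for $p'$. Thus $g\F_p(\D_p(n))$ and $\F_{p'}(\D_{p'}(n))$ are closed connected complex submanifolds of dimension $dn^2$ with an open piece in common. They are therefore equal. Theorem \ref{main} now provides a free biholomorphism, which agrees with $\varphi$ because $\F_{p'}$ is an embedding.
\end{proof}

\begin{remark}
In (3), the set $U$ may be an arbitrarily small free neighborhood of one scalar boundary point at which $\det p$ has a nonzero differential. Neither simple connectivity nor a condition on the Levi form is required.
\end{remark}

We now return to operator algebras. Take $J_+$ and $J_-$ to be identity matrices. Assume that each $x_j$ is a linear combination of the entries of $P$, and that $\{X:\|P(X)\|<1\}$ has connected levels. This set is then the bounded domain $\D_p$. Let $\mathcal{A}(\D_p)$ be the closure of the free polynomials for the supremum norm on $\D_p$, with its natural matrix norms. Popescu's polynomial domain algebras correspond to the rows $P=(\sqrt{a_\alpha}\,x_\alpha)$.

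\begin{corollary}\label{algebras}
For two simple hereditary symbols $p$ and $p'$ of this kind, the algebras $\mathcal{A}(\D_p)$ and $\mathcal{A}(\D_{p'})$ are completely isometrically isomorphic if and only if $p$ and $p'$ are equivalent.
\end{corollary}

\begin{proof}
At each level, the tuples at which evaluation is completely contractive on $\mathcal{A}(\D_p)$ form a compact set which lies between $\D_p$ and $\{\|P\|\leq1\}$. If $\|P\|=1$ at an interior point of the latter set, then the maximum principle makes some matrix coefficient of $P$ identically equal to $1$. This contradicts $P(0)=0$. So the interior of our compact set is $\D_p$. A completely isometric isomorphism induces a homeomorphism between the compact sets of $p$ and $p'$, which is a uniform limit of free polynomials in each direction. By invariance of domain, it restricts to a free biholomorphism of the interiors, and Theorem \ref{poincare} applies.

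Conversely, let $\varphi$ be a free biholomorphism which satisfies (\ref{lft}). The similitude $g$ maps the positive subspace $\F_p(0)$ to a positive subspace. So it is a multiple of an element of $U(k,l)$, and $\|g_{11}^{-1}g_{12}\|<1$. A Neumann series shows that the entries of $P'\circ\varphi$, and hence those of $\varphi$, lie in $\mathcal{A}(\D_p)$. The same argument applies to $\varphi^{-1}$. Composition with $\varphi$ is then a completely isometric isomorphism.
\end{proof}

Finally, the biholomorphic classification of \cite{AL2,AL3} holds for coefficients of arbitrary sign.

\begin{corollary}\label{signed}
Let $p=1-\sum a_\alpha X_\alpha X_\alpha^*$ and $p'=1-\sum a'_\alpha X_\alpha X_\alpha^*$, where the sums are finite, run over nonempty words, and have real coefficients. Assume that both domains are bounded. Then $\D_p$ and $\D_{p'}$ are freely biholomorphic if and only if $p'$ is obtained from $p$ by permuting and rescaling the variables.
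\end{corollary}

\begin{proof}
The condition is clearly sufficient. For necessity, we use the conjugacy of tori, as in the classical theory of Reinhardt domains. The diagonal torus $\mathbb{T}^d$ acts on both domains, and it acts on their models by diagonal matrices. An automorphism which commutes with it fixes $0$, so it is linear by Cartan's lemma \cite{HKM}, and hence it lies in $\mathbb{T}^d$. So $\mathbb{T}^d$ is a maximal compact torus of each automorphism group. By Corollary \ref{group}, such tori are conjugate.

We may therefore choose a biholomorphism $\varphi$ which normalizes $\mathbb{T}^d$. It fixes $0$, so it is linear, and it then permutes and rescales the variables. Theorem \ref{main} and Lemma \ref{hereditary} give $P'\circ\varphi=g_-Pg_+^{-1}$ for the rows $P$ and $P'$ of the two symbols. Here $g_-$ is a scalar and $g_+^\sharp g_+=|g_-|^2$. Hence $p'(\varphi(X))=p(X)$.
\end{proof}

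\begin{example}
Thullen domains are excluded in \cite{AL2} for positive coefficients, but they do occur once signs are allowed. For $m\geq2$, let:
\[
p(Z,W)=\sum_{k=0}^m(-1)^k\binom mkZ^kZ^{*k}-WW^*.
\]
On $\D_p$ we have $p>0$, so $Z$ has no eigenvalue of modulus one. By connectedness, its spectral radius is less than one. Then $1-ZZ^*=\sum_k\binom{k+m-2}{k}Z^k(p+WW^*)Z^{*k}\geq0$, and it follows that $\D_p$ is bounded. Its first level is $\{|z|^2+|w|^{2/m}<1\}$. For $|a|<1$, put $u=(1-|a|^2)^{m/2}(1-\bar aZ)^{-m}$. The map:
\[
(Z,W)\mapsto\big((Z-a)(1-\bar aZ)^{-1},\;uW\big)
\]
transforms $p$ into $upu^*$. It is an automorphism of $\D_p$, and it moves the origin when $a\neq0$.
\end{example}

Two matters are left open. Our proof uses the finite dimensionality of the blocks, and so it does not cover symbols given by infinite power series. We also give no algorithm for deciding which blocks of a general symbol are essential.

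\end{document}
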